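\documentclass[12pt,english]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Persistent False Models and the Regret of\\ Thompson Sampling on a Fixed Action Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Does Thompson sampling with the exact Gaussian posterior have regret of order $\sqrt T$, up to logarithms, in every fixed linear bandit? The known counterexamples last for a number of rounds that is bounded in terms of the dimension, so they leave this question open. I show that the answer is no. For every $\delta>0$ there is a single instance on which expected regret is at least a constant times $T^{1-\delta}$ at every horizon $T$. The dimension, the action set and the true parameter are fixed, the prior is standard normal, the likelihood is correct, and the optimal action is better than all others by a constant. With probability at least a constant times $T^{-\delta}$, that action is not tried once in $T$ rounds. The proof adapts an idea from the theory of misspecified learning: a false model can persist by inducing actions under which it predicts as well as the truth. I construct a tree of such models. Each is unlikely to take hold, but there are almost enough of them to compensate.
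\end{abstract}

\section{Introduction}

A Thompson sampler draws a parameter from her posterior and acts as if the draw were true \citep{thompson}. In a $d$-dimensional linear bandit, her regret over $T$ rounds is $\tilde O(d\sqrt T)$ on average over the prior \citep{russo14,zhu}. Guarantees at a given true parameter are harder to obtain. The general ones apply to a modified algorithm whose posterior variance is inflated by a factor of order $d\log T$ \citep{agrawal,abeille17}. Whether inflation is needed is a long-standing question \citep[Section 8.1.2]{russo18}.

Two partial answers are known. \citet{hamidi} show that the exact posterior can produce linear regret for $e^{\Omega(d)}$ rounds. \citet{abeille25} show that it achieves regret $\tilde O(d\sqrt T)$ when the action set is smooth, strongly convex and a neighborhood of the origin. Neither result says what happens in the long run on a general action set. In particular, both are compatible with a bound $C\sqrt T\,\mathrm{polylog}(T)$ that holds on every instance, with $C$ depending on the instance. Were such a bound true, the failures of exact Thompson sampling would be a transient effect of high dimension.

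This paper shows that they are not transient. Theorem \ref{thm:main} gives, for every $\delta>0$, one stationary instance on which regret is $\Omega(T^{1-\delta})$ as $T\to\infty$. The sampler faces the same actions in every round, and nothing in the instance depends on the horizon. Table \ref{tab:summary} compares this with earlier results.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}\toprule
Posterior & Action set & Regret & Source\\\midrule
inflated & arbitrary & $\tilde O(d^{3/2}\sqrt T)$ & \citet{agrawal}\\
exact & curved, absorbing & $\tilde O(d\sqrt T)$ & \citet{abeille25}\\
exact & three actions & $\Omega(T)$ for $T\le e^{\Omega(d)}$ & \citet{hamidi}\\
exact & one fixed set & $\Omega(T^{1-\delta})$ for all $T$ & Theorem \ref{thm:main}\\\bottomrule
\end{tabular}
\caption{Frequentist regret of linear Thompson sampling.}\label{tab:summary}
\end{table}

The key idea comes from \citet{ba}, who studies an agent who changes models when a Bayes factor crosses a threshold. She shows that a false model can survive infinite data if it is \emph{self-confirming}, meaning that it predicts correctly under the actions it recommends. Her proof works under the law of the false model, controls Bayes factors with Ville's inequality, and then transfers the conclusion to the true law. What counts in her characterization is the total prior weight on all self-confirming parameters.

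I follow the same three steps, but a Thompson sampler poses a new difficulty. She keeps experimenting, so a bounded Bayes factor does not protect a false model. To keep her from the optimal action for $T$ rounds, the Bayes factor must grow like a power of $T$. For any one false model, Ville's inequality makes this polynomially unlikely. I therefore build a tree of false models, with polynomially many nodes within reach by time $T$. The actions are arranged so that the sampler stops collecting evidence against a branch almost exactly when the Bayes factor in its favor equals the number of alternatives to it. The number of models then nearly cancels the improbability of each.

The result has limits. The dimension needed is large, and I do not optimize it. The action set is countably infinite, although a small finite subset suffices at each horizon. I prove that the trap lasts $T$ rounds with probability $\Omega(T^{-\delta})$, and I do not show that it can last forever.

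Section \ref{sec:example} illustrates the mechanism and Section \ref{sec:framework} sets up the problem. Section \ref{sec:main} presents the theorem and the construction. Section \ref{sec:ext} gives extensions and Section \ref{sec:conc} concludes. The two appendices contain all proofs.

\subsection*{Related Literature}

The closest work is \citet{hamidi}. They align many small biases, each produced in its own block of coordinates, and the total bias is limited by the dimension. I also use many blocks, but each can be reused indefinitely, and the bias grows with time. \citet{zhang} gives another lower bound for standard Thompson sampling, which grows with the size of the model class. Recent positive results either temper the posterior \citep{jaiswal} or assume a curved action set \citep{abeille25,benyahmed}. Outside the linear model, \citet{honda} show that some improper priors on an unknown variance cause polynomial regret. \citet{liu} use likelihood-ratio martingales to study how regret depends on the prior mass of the truth.

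It is classical that adaptive designs can bias least squares when the information in one direction grows only logarithmically \citep{laiwei}. This can occur at exceptional parameters even with Gaussian noise \citep{nassiri}, and it makes logarithmic factors in confidence bounds unavoidable \citep{lattimore}. My example has this feature. The difference is that the design is generated by the sampler herself, from an action set that never changes.

Self-confirming equilibrium is developed in \citet{fudenberg}. \citet{kaji} study persistent wrong beliefs in correctly specified models under smooth policy rules. Besides the argument of \citet{ba}, I use the Gaussian mixture martingale in the form given by \citet{abbasi}.

\section{Illustrative Example}\label{sec:example}

This section is heuristic and is not used in the proofs. There are two unknowns, $b$ and $w$, and both are truly zero. A false model asserts $b=1$ and $w=r>0$. A \emph{test} action has mean reward $-w$, and a \emph{confirm} action has mean reward $w-rb$. The two models disagree about the test action and agree about the confirm action.

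Suppose the test action is played $n$ times with unit noise, where $r^2n/2=\ln k$. The log Bayes factor of the false model is then normal with mean $-\ln k$ and variance $2\ln k$. It exceeds $+\ln k$ with probability about $1/k$. In that event the test action looks bad, and the sampler returns to it only about once in $k$ rounds. If she moves on to the confirm action in the meantime, she learns nothing more that separates the two models. The false model keeps its lucky factor of $k$.

Now run $k$ copies of this problem, with separate values of $w$ and a common $b$. One of them is likely to be lucky, so the hypothesis $b=1$ gains a factor of about $k$ at almost no cost in probability. If this could be repeated whenever time grows by a fixed factor, the evidence for $b=1$ would grow like a power of time. An action that is attractive only when $b$ is small would then go untried.

Repetition is the hard part. The next experiment must be finer than the last and centered on its outcome. It must also start at the right time, although the action set cannot observe the time or the history. Section \ref{sec:construction} achieves this with three devices. A parabola makes the sampler choose correctly centered actions. Small real costs make her stop playing an action once she has measured it well. Decreasing amplitudes put the experiments in order.

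\section{Framework}\label{sec:framework}

\subsection{Setup}

The action set $\cA$ is a compact subset of the unit ball of $\mathbb R^d$. I identify an action with a linear functional and write $x(\theta)=\langle x,\theta\rangle$. In round $t=1,2,\dots$ the agent selects $x_t\in\cA$ and observes
\[
y_t=x_t(\theta^*)+\varepsilon_t,
\]
where the $\varepsilon_t$ are independent standard normal variables. Probabilities and expectations under $\theta^*$ are written $\PP^*$ and $\EE^*$. The regret is
\[
R_T=\EE^*\sum_{t=1}^T\Big(\max_{x\in\cA}x(\theta^*)-x_t(\theta^*)\Big).
\]

\subsection{The Sampler's Problem}

The agent has the prior $N(0,I_d)$ and uses the correct likelihood. Let $h_t$ be the history of the first $t$ rounds. In round $t$ she draws $\tilde\theta_t$ from her posterior given $h_{t-1}$ and selects
\[
x_t\in\operatorname*{arg\,max}_{x\in\cA}x(\tilde\theta_t).
\]
The posterior has a density and the support function of $\cA$ is differentiable almost everywhere, so the maximizer is almost surely unique.

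\section{Nearly Linear Regret}\label{sec:main}

\subsection{Main Result}

\begin{thm}\label{thm:main}
For every $\delta\in(0,1)$ there are a dimension $d$, a compact set $\cA$ in the unit ball of $\mathbb R^d$, a unit vector $\theta^*$, an action $x^*\in\cA$ and a constant $\kappa>0$ such that:
\begin{itemize}
\item[(i)] $x^*(\theta^*)=1/8$, and $x(\theta^*)\le0$ for every other $x\in\cA$.
\item[(ii)] For every $T\ge1$, $\PP^*(x_t\ne x^*\text{ for all }t\le T)\ge\kappa T^{-\delta}$.
\end{itemize}
In particular, $R_T\ge\kappa T^{1-\delta}/8$ for every $T\ge1$.
\end{thm}

First, the theorem rules out every bound of the form $R_T\le CT^{1-\delta}$ with a universal $\delta>0$, even if $C$ may depend arbitrarily on the instance. Second, the instance is easy for other algorithms. Because of the gap in (i), the optimistic algorithm of \citet[Theorem 5]{abbasi} has polylogarithmic regret on it. Third, there is no conflict with the Bayesian bound, which averages over the prior and therefore permits exceptional parameters.

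\subsection{The Action Set}\label{sec:construction}

Fix an integer $m\ge400$ and a large integer $K$. Put
\[
k=K^m,\qquad\Lambda=\ln k,\qquad q=100,\qquad d=2k+2.
\]
Write $\theta=(b,c,u_1,v_1,\dots,u_k,v_k)$, and call $(u_i,v_i)$ \emph{block} $i$. I use the rescaled coordinates $z_i=Ku_i$ and $w_i=v_i/K$. The true parameter $\theta^*$ has $c=1$ and all other coordinates zero.

For $j\ge0$ define a step size, a tilt and a margin by
\[
r_j=K^{-3j},\qquad\beta_j=K^2r_j,\qquad\mu_j=Kr_j^2 .
\]
Let $\cP_j$ be the set of sums of subsets of $\{r_1,\dots,r_j\}$, with $\cP_0=\{0\}$. Define $t_0=2k^{10}$ and, for $j\ge1$,
\[
n_j=k^{10+2j},\qquad t'_j=kK^{23}n_j,\qquad n'_j=K^3t'_j,\qquad t_j=K^{23}n'_j=kK^{49}n_j .
\]

The \emph{block actions} of block $i$ and \emph{level} $j\ge1$ are the functionals
\begin{equation}\label{eq:action}
x(\theta)=\zeta\Big[z_i+pw_i-\tfrac12bp^2+\tau(w_i-bp)-\mu_jc\Big]
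\end{equation}
of the following three types.
\begin{center}
\begin{tabular}{lccc}\toprule
Type & Location $p$ & Tilt $\tau$ & Amplitude $\zeta$\\\midrule
anchor & any point of $\cP_{j-1}$ & $0$ & $1/(\mu_j\sqrt{n_j})$\\
test & any point of $\cP_{j-1}$ & $-\beta_j$ & $1/(\mu_j\sqrt{n_j})$\\
confirm & any point of $\cP_{j-1}+r_j$ & $+\beta_j$ & $1/(\mu_j\sqrt{n'_j})$\\\bottomrule
\end{tabular}
\end{center}
The set $\cA$ consists of all block actions and four further actions:
\[
0,\qquad x^b(\theta)=-\tfrac12b,\qquad x^c(\theta)=-\tfrac12c,\qquad x^*(\theta)=\tfrac18c-\tfrac12b .
\]
Each level is finite, and its actions have norm at most $2K^{6j}k^{-5-j}$. Hence $\cA$ is compact and lies in the unit ball. A block action has true mean $-\zeta\mu_j<0$, so part (i) of Theorem \ref{thm:main} holds.

\subsection{False Models and Their Persistence}

Fix $J\ge1$. Let $\Sigma_J$ be the set of sequences $\sigma=(I_1,\dots,I_J)$ of $q$-element subsets of $\{1,\dots,k\}$. The \emph{false model} $\theta^\sigma$ is given by
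\[
b=c=1,\qquad w_i=p_i,\qquad z_i=-\tfrac12p_i^2,\qquad\text{where }p_i=\sum_{j:\,i\in I_j}r_j .
\]
Each block lies on a parabola, and the blocks in $I_j$ take a step of size $r_j$ at level $j$. An action located at $p=p_i$ has mean $-\zeta\mu_j$ under both $\theta^\sigma$ and $\theta^*$. Thus $\theta^\sigma$ is self-confirming for correctly centered actions. It also assigns a negative mean to $x^*$.

Let $\PP_\sigma$ be the law of the same algorithm when the data are generated by $\theta^\sigma$. Let $L_\sigma$ be the Bayes factor of $\theta^\sigma$ against $\theta^*$ after $t_J$ rounds.

\begin{prop}\label{prop:persist}
Fix $m\ge400$ and let $K$ be sufficiently large. There is $\kappa_0>0$ with the following property. For every $J\ge1$ there are pairwise disjoint events $E_\sigma$, $\sigma\in\Sigma_J$, determined by the first $t_J$ rounds, such that:
\begin{itemize}
\item[(i)] On $E_\sigma$, the action $x^*$ is not selected in the first $t_J$ rounds.
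\item[(ii)] $\PP_\sigma(E_\sigma)\ge\kappa_02^{-J}$.
\item[(iii)] On $E_\sigma$, $L_\sigma\le\kappa_0^{-1}k^{qJ(1+41/\sqrt m)}$.
\end{itemize}
\end{prop}

Part (iii) says that each false model is nearly self-confirming. Each level costs it a factor of about $k^q$, while the number of false models grows by $\binom kq$. Summing over $\sigma$ therefore leaves only a small power of $t_J$, and this gives Theorem \ref{thm:main}.

The intuition for the proposition is as follows. By time $t'_j$ the sampler has measured every block with its anchor and test actions. In a block that does not step, both agree with the truth. In a block that does step, the test action looks bad. The sampler plays it until it has supplied about $\ln k$ units of log likelihood, which is the only substantial cost. By time $t_j$ the confirm action has located the block so precisely that the test action is dropped for good. Under $\PP_\sigma$, these same plays accumulate enough evidence for $b=1$ to keep $x^*$ unplayed.

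\section{Extensions and Discussion}\label{sec:ext}

The action set above is neither convex nor finite. The next result shows how far these features matter.

\begin{cor}\label{cor:ext}
Fix $\delta$, and let $d,\cA,\theta^*,\kappa$ be as constructed for Theorem \ref{thm:main}. The bound $R_T\ge\kappa T^{1-\delta}/8$ also holds in each of the following cases.
\begin{itemize}
\item[(i)] The action set is the convex hull of $\cA$, and $T$ is arbitrary.
\item[(ii)] The instance is embedded in any dimension larger than $d$, and $T$ is arbitrary.
\item[(iii)] The horizon $T$ is given, and the action set is a suitable subset of $\cA$ with $O(T^\delta)$ elements.
\end{itemize}
\end{cor}

By part (i), the geometric assumptions of \citet{abeille25} cannot be weakened to convexity. By part (iii), a finite action set does not restore a worst-case bound that is $\sqrt T$ times a function of $d$ and a polynomial in $\log T$ and $\log|\cA|$.

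\section{Concluding Remarks}\label{sec:conc}

Randomizing according to a correct posterior is often seen as a safeguard against self-confirming beliefs. This paper shows that the safeguard can fail in a stationary linear problem. No single false model resists the sampler's experimentation for long, but a large family can do so collectively when the available actions adapt to whichever member is ahead.

Three questions remain open here. The first is the smallest dimension in which regret can exceed $\sqrt T$ by a polynomial factor. The second is whether the optimal action can be missed forever with positive probability. The third is how much inflation is needed on a fixed action set, since my construction is calibrated to the exact posterior.

\appendix

\section{Auxiliary Lemmas}

Fix $J$ and $\sigma\in\Sigma_J$, and put $I_j=\emptyset$ for $j>J$. In this appendix all probabilities refer to $\PP_\sigma$, and $\varepsilon_t=y_t-x_t(\theta^\sigma)$. The integer $K$ is large in terms of $m$. Constants $C$, and terms $o(1)$ as $K\to\infty$, depend only on $m$. Note that $\Lambda=m\ln K$.

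I write $\|u\|_M^2=u^\top Mu$. Ville's inequality states that a nonnegative supermartingale starting at $w$ ever exceeds $w'$ with probability at most $w/w'$.

\subsection{Geometry and the Posterior}

Change coordinates to
\[
g=(b,c),\qquad U_i=\big(z_i+p_iw_i-\tfrac12bp_i^2,\ w_i-bp_i\big).
\]
Both $\theta^\sigma$ and $\theta^*$ have $U_i=0$ for all $i$. They have $g=\one:=(1,1)$ and $g=(0,1)$, respectively. With $\Delta=p-p_i$, a level-$l$ action \eqref{eq:action} becomes
\begin{equation}\label{eq:frame}
\begin{gathered}
x(\theta)=\zeta\,(a\cdot U_i-\varphi b-\mu_lc),\qquad a=(1,\gamma),\\
\gamma=\Delta+\tau,\qquad\varphi=\tfrac12\Delta^2+\tau\Delta=\tfrac12(\gamma^2-\tau^2).
\end{gathered}
\end{equation}
Put $\nu=|\varphi|+\mu_l$. Define $G_l=\mu_l^{-2}\operatorname{diag}(1,\beta_l^2)$, so that
\[
K^6G_{l-1}\preceq G_l\preceq K^{12}G_{l-1},\qquad\det G_l=K^{18}\det G_{l-1}.
\]
Let $Q=[\frac12,\frac32]^2$. Call $g$ \emph{central} if $|b-1|\le\Lambda^{-1/4}$ and $|c-1|\le1/K$.

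Let $p_i^{(l)}=\sum_{j<l,\,i\in I_j}r_j$. The three \emph{local} actions of block $i$ and level $l$ are the anchor and the test at $p_i^{(l)}$, and the confirm action at $p_i^{(l)}+r_l$. One of them is \emph{revealing}: the test if $i\in I_l$, and the confirm action otherwise. The other two are \emph{silent}.

\begin{lem}\label{lem:geo}
For block actions of level $l$:
\begin{itemize}
\item[(i)] A local action has $|\gamma|\le2\beta_l$ and $\|a\|^2_{G_l^{-1}}\le5\mu_l^2$. A nonlocal action has $|\gamma|\ge r_{l-1}/3$ and $\varphi>0$.
\item[(ii)] A revealing action has $\varphi=(1+o(1))K\mu_l$. A silent action has $|\varphi|\le\mu_l/K$. The sum of $|\varphi|$ over the silent actions of all blocks is at most $C\mu_l/K$.
\item[(iii)] If $g\in Q$, then $\varphi b+\mu_lc\ge\nu/3$. If $g$ is central, then $\varphi b+\mu_lc=(1+o(1))\nu$.
\end{itemize}
\end{lem}
\begin{proof}
Let $e_i=\sum_{j>l,\,i\in I_j}r_j$. Then $e_i\le2r_{l+1}$ and $\sum_ie_i\le2qr_{l+1}$. The local anchor and test have $\Delta=-e_i-r_l1\{i\in I_l\}$. The local confirm action has $\Delta=r_l1\{i\notin I_l\}-e_i$. Distinct points of $\cP_{l-1}$ are at least $r_{l-1}=K\beta_l$ apart. This gives (i).

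For (ii), use $\beta_lr_l=K\mu_l$, $r_l^2=\mu_l/K$ and $\beta_lr_{l+1}=\mu_l/K^2$. A revealing action has $\varphi=(1+o(1))\beta_lr_l$. The $q$ anchors with $i\in I_l$ have $0\le\varphi\le r_l^2$. Every other silent action has $|\varphi|\le2\beta_le_i$.

Part (iii) follows because $\varphi\ge-\mu_l/K$ in all cases.
\end{proof}

The prior acts like $d$ extra observations, one for each original coordinate functional $x$, with outcome $0$ and noise $\varepsilon=-x(\theta^\sigma)$. Every observation, real or extra, involves at most one block. We can therefore write
\[
x(\theta-\theta^\sigma)=\alpha\cdot U_i+\xi\cdot(g-\one).
\]
For a block action, $\alpha=\zeta a$ and $\xi=(\xi_b,\xi_c)=-\zeta(\varphi,\mu_l)$. Summing over the observations so far that involve block $i$, define
\[
V_i=\sum\alpha\alpha^\top,\qquad Z_i=\sum\alpha\varepsilon,\qquad H_i=\sum\alpha\xi^\top .
\]
Summing over all observations so far, define $A=\sum\xi\xi^\top$ and $Y=\sum\xi\varepsilon$. I add a time argument when needed.

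Completing the square gives the posterior. Conditional on $g$, the blocks are independent, with
\begin{equation}\label{eq:block}
U_i\sim N\big(\hat U_i(g),V_i^{-1}\big),\qquad\hat U_i(g)=V_i^{-1}\big(Z_i-H_i(g-\one)\big).
\end{equation}
The marginal law of $g$ is $N(\one+B^{-1}Y',B^{-1})$, where
\begin{equation}\label{eq:global}
B=A-\sum_iH_i^\top V_i^{-1}H_i,\qquad Y'=Y-\sum_iH_i^\top V_i^{-1}Z_i .
\end{equation}

We have $u_i=(U_{i1}-p_iU_{i2}-\frac12bp_i^2)/K$ and $v_i=K(U_{i2}+bp_i)$, with $p_i\le2K^{-3}$. Hence the two extra observations of block $i$ have $|\xi|,|\varepsilon|\le1/K$ and $\xi_c=0$, and
\[
G_0/2\preceq V_i(0)\preceq2G_0,\qquad\|Z_i(0)\|_{V_i(0)^{-1}}\le1 .
\]

\subsection{Regular Histories and Good Events}

\emph{Stage} $j\ge1$ consists of the rounds $t_{j-1}<t\le t_j$. Its \emph{first phase} ends at $t'_j$, and the rest is its \emph{second phase}. In stage $j$, put
\[
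\rho_i^2=\begin{cases}41\ln K&\text{if }i\in I_j,\\2\Lambda+41\ln K&\text{otherwise.}\end{cases}
\]

\begin{defn}
A history $h_t$ with $t_{j-1}\le t\le t_j$ is \emph{$j$-regular} if, for every $i$:
\begin{itemize}
\item[(R1)] $G_{j-1}/25\preceq V_i\preceq\Lambda^3G_j$.
\item[(R2)] $\|\hat U_i(g)\|_{V_i}$ is at most $\rho_i$ for central $g$, and at most $\Lambda^2$ for $g\in Q$.
\item[(R3)] The posterior probability that $g$ is not central is at most $e^{-k}$, and the posterior probability that $g\notin Q$ is at most $t_j^{-2}$.
\end{itemize}
\end{defn}

Write $\tilde g$ and $\tilde U_i$ for the coordinates of the draw $\tilde\theta$. A round is \emph{ordinary} if $\tilde g$ is central and $\|\tilde U_i\|_{V_i}\le\Lambda$ for all $i$, where $V_i$ is evaluated before the round. The \emph{weight} of an action in stage $j$ is $\omega=\|\alpha\|^2_{G_j^{-1}}+|\xi|^2$.

\begin{lem}\label{lem:select}
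Consider a round of stage $j$ that follows a $j$-regular history and has $\tilde g\in Q$. The selected action $x$ is either $0$ or a block action. Suppose it has block $i$ and level $l$, and let $\lambda=1+5\|\tilde U_i\|_{V_i}$. Then
\begin{equation}\label{eq:pos}
\nu\le3\,a\cdot\tilde U_i,\qquad\omega\le Ck^3\lambda^{m+4}/n_j .
\end{equation}
If the round is ordinary, the following also hold.
\begin{itemize}
\item[(i)] Either $x$ is local with $l\in\{j-1,j\}$, or $l>j$.
\item[(ii)] If $l>j$, then $\omega\le K^{-20}/t_j$ and $x(\tilde\theta)<1/(2\sqrt{n'_j})$.
\item[(iii)] If $x$ is a level-$j$ confirm action, then $x(\tilde\theta)<1/(2\sqrt{n_j})$.
\item[(iv)] If $V_i\succeq G_l/25$, then $x$ is not revealing.
\end{itemize}
\end{lem}
\begin{proof}
The actions $x^b,x^c,x^*$ are negative on $Q$, so they lose to $0$. Since $x(\tilde\theta)\ge0$, Lemma \ref{lem:geo}(iii) gives the first inequality in \eqref{eq:pos}. By (R1),
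\[
|\tilde U_{i1}|\le\lambda\mu_{j-1},\qquad|\tilde U_{i2}|\le\lambda\mu_{j-1}/\beta_{j-1}=\lambda r_{j-1}/K .
\]
Among actions of the same block, level and type, \eqref{eq:frame} is a concave quadratic in $\gamma$ with its peak at $\tilde U_{i2}/\tilde b$. Comparing $x$ with the local action gives
\begin{equation}\label{eq:nearest}
|\gamma|\le2\beta_l+4|\tilde U_{i2}| .
\end{equation}

Suppose $n:=j-1-l\ge0$. Substitute these bounds into $\mu_l\le3a\cdot\tilde U_i$ and divide by $\mu_{j-1}$. This gives $K^{6n}\le3\lambda(3K^{3n}+4\lambda)$, and hence
\begin{equation}\label{eq:old}
K^{3n}\le11\lambda .
\end{equation}
So for every $l$ we have $|\gamma|,\beta_l\le C\lambda\beta_{j-1}$. It follows that $|\varphi|,\mu_l\le C\lambda^2\beta_{j-1}^2=C\lambda^2K^9\mu_j$. Also $\zeta^2\mu_j^2\le(K^{12}/k^2)^{l-j}/n_j$. Therefore
\begin{equation}\label{eq:weight}
\omega\le C\lambda^4K^{18}(K^{12}/k^2)^{l-j}/n_j .
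\end{equation}
When $n\ge0$, \eqref{eq:old} gives $k^{2n}\le(11\lambda)^m$. The second inequality in \eqref{eq:pos} follows.

Now let the round be ordinary, so that $\lambda\le6\Lambda$. Then \eqref{eq:old} excludes $l\le j-2$. For $l\in\{j-1,j\}$, \eqref{eq:nearest} gives $|\gamma|<r_{l-1}/3$, so $x$ is local. This is (i).

For $l>j$, \eqref{eq:weight} gives $\omega\le C\Lambda^4K^{30}/(k^2n_j)$. In every case
\[
x(\tilde\theta)\le\|\alpha\|_{G_j^{-1}}\|\tilde U_i\|_{G_j}\le\|\alpha\|_{G_j^{-1}}K^6\lambda .
\]
Since $m\ge400$, these two bounds give (ii). The second bound also gives (iii), because there $\|\alpha\|^2_{G_j^{-1}}\le5/n'_j$.

In (iv), a revealing action would have $3a\cdot\tilde U_i\le C\Lambda\mu_l<\nu$, contradicting \eqref{eq:pos}.
\end{proof}

I now define the good events. Let $\cE_0$ be the event that $x^b$ is selected in the first $k^{10}$ rounds, $x^c$ is selected in the next $k^{10}$, and the noise in each of these two groups sums to at most $1$ in absolute value.

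Each of these actions is the unique maximizer on an open set of parameters. To see this, set all blocks to zero and take $g=(-1,-\frac12)$ or $g=(0,-1)$. So $\cE_0$ has positive probability. This probability does not depend on $J$ or $\sigma$, since the outcomes of $x^b$ and $x^c$ depend only on $g$. On $\cE_0$, the matrix $A(t_0)$ is diagonal with entries at least $k^{10}/4$, and the entries of $Y(t_0)$ are at most $k$ in absolute value.

The event for stage $j$ needs three more definitions.

\smallskip\noindent\emph{Late rounds.} Let $X=\sqrt{2\Lambda}+17\sqrt{\ln K}$. An ordinary round of stage $j$ is \emph{late} if it selects a revealing test action of level $j$ that has already been selected at least $X^2/(\zeta\nu)^2$ times.

\smallskip\noindent\emph{Bayes factors.} Let $s=t_{\max(j-2,0)}$. For $t\ge s$, put
\begin{gather*}
M_{j,i}(t)=\Big(\frac{\det V_i(s)}{\det V_i(t)}\Big)^{1/2}\exp\Big(\tfrac12\|Z_i(t)-Z_i(s)\|^2_{V_i(t)^{-1}}\Big),\\
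W_j=\frac1k\sum_{i=1}^kM_{j,i}+\frac1q\sum_{i\in I_j}M_{j,i}.
\end{gather*}
Here $M_{j,i}$ is the average over $u\sim N(0,V_i(s)^{-1})$ of the likelihood ratio $\exp\sum[(\alpha\cdot u)\varepsilon-\frac12(\alpha\cdot u)^2]$, where the sum runs over block $i$'s observations after $s$. So $W_j$ is a nonnegative martingale with $W_j(s)\le2$.

\smallskip\noindent\emph{Wins.} Block $i$ \emph{wins} a round of stage $j$ if the selected action belongs to it and has $x(\tilde\theta)\ge\vartheta$. Here $\vartheta=1/(2\sqrt{n_j})$ in the first phase, and $\vartheta=1/(2\sqrt{n'_j})$ in the second. Let $\pi^i_t$ be the conditional probability that block $i$ wins round $t$, given the past.

\begin{defn}
For $j\ge1$, $\cE_j$ is the event that the following hold in stage $j$.
\begin{itemize}
\item[(E1)] Consider the rounds that follow a $j$-regular history. All of them have $\tilde g\in Q$. At most $n_j$ are not ordinary, and the actions selected in those have total weight at most $K^{-20}$. The late rounds have $\sum\zeta^2\nu^2\le1$.
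\item[(E2)] $W_j\le K^2$ and $W_{j+1}\le K$ at all times.
\item[(E3)] At all times, with $\Delta$ now denoting the increment since $t_{j-1}$,
\[
|\Delta Y_b|\le\sqrt\Lambda\ln\Lambda+\frac{\Delta A_{bb}}{2\sqrt\Lambda},\qquad|\Delta Y_c|\le\sqrt k\ln\Lambda+\frac{\Delta A_{cc}}{2\sqrt k}.
\]
\item[(E4)] For each block $i$ and each phase, $\sum_t\pi^i_t\le2\cdot\#\{\text{wins of }i\}+2n_j$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:good}
For $j\ge1$, $\PP_\sigma(\cE_j\mid\cE_0\cap\dots\cap\cE_{j-1})\ge1/2$.
\end{lem}
\begin{proof}
Condition on the first $t_{j-1}$ rounds. I show that each requirement fails with probability $o(1)$.

We have $W_j(t_{j-1})\le K$, by $\cE_{j-1}$ if $j\ge2$ and trivially if $j=1$. Also $W_{j+1}(t_{j-1})\le2$. So Ville's inequality gives (E2).

For (E3), apply Ville's inequality at height $\Lambda$ to $\exp(\pm\eta\Delta Y_b-\frac12\eta^2\Delta A_{bb})$ with $\eta=\Lambda^{-1/2}$. Do the same for the $c$-coordinate with $\eta=k^{-1/2}$.

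For (E4), apply it at height $e^{n_j}$ to the supermartingales $\exp\sum_t(\frac12\pi_t^i-1\{i\text{ wins round }t\})$.

For (E1), consider a round following a $j$-regular history. It has $\tilde g\notin Q$ with probability at most $t_j^{-2}$. By \eqref{eq:block}, (R2) and (R3), it fails to be ordinary with probability at most
\[
e^{-k}+ke^{-\Lambda^2/8}\le2ke^{-\Lambda^2/8}.
\]
As $t_j\le k^2n_j$, the expected number of such rounds is $o(n_j)$. By \eqref{eq:pos} and (R2), $\EE[\omega^2;\tilde g\in Q]\le k^8/n_j^2$ in each round. By Cauchy--Schwarz, the expected total weight in non-ordinary rounds with $\tilde g\in Q$ is at most $2k^7e^{-\Lambda^2/16}=o(K^{-20})$.

Finally, take a revealing test action of level $j$ that has been selected at least $X^2/(\zeta\nu)^2$ times. Then $\|a\|_{V_i^{-1}}\le\nu/X$. Given a central $\tilde g$, selecting it requires $a\cdot\tilde U_i\ge(1-o(1))\nu$. By (R2), this requires a standard normal variable to exceed
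\[
(1-o(1))X-\sqrt{41\ln K}\ge\sqrt{2\Lambda+104\ln K}.
\]
That has probability at most $1/(kK^{52})$. There are $q$ such actions, each with $\zeta^2\nu^2\le2K^2/n_j$. So the expected sum of $\zeta^2\nu^2$ over late rounds is at most $2q/K$. Markov's inequality completes the proof.
\end{proof}

\subsection{Regularity Is Maintained}

The rest of this appendix is deterministic. For $t_{j-1}\le t\le t_j$, let $\mathsf H(j,t)$ be the following hypothesis:
\begin{quote}
The events $\cE_0,\dots,\cE_j$ occur. For each $l<j$, all histories $h_s$ with $t_{l-1}\le s\le t_l$ are $l$-regular. All histories $h_s$ with $t_{j-1}\le s<t$ are $j$-regular.
\end{quote}
It implies $\mathsf H(l,t_l)$ for $l<j$, so the lemmas below also apply to the earlier stages. A selection in stage $j$ is \emph{stray} if the round is not ordinary or the action has level above $j$. By Lemma \ref{lem:select}(i), every other selection is $0$ or a local action of level $j-1$ or $j$.

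\begin{lem}\label{lem:count}
Under $\mathsf H(j,t)$, the following hold up to time $t$.
\begin{itemize}
\item[(i)] Each local action is selected in at most $10\Lambda^2/(\zeta\nu)^2$ ordinary rounds.
\item[(ii)] The stray selections of stage $j$ have total weight at most $2K^{-20}$.
\item[(iii)] $V_i\preceq\Lambda^3G_j$ for every $i$.
\end{itemize}
\end{lem}
\begin{proof}
After $n\ge1$ selections of an action, $\|a\|_{V_i^{-1}}\le1/(\zeta\sqrt n)$. If it is selected again in an ordinary round, \eqref{eq:pos} gives $\nu\le3\Lambda/(\zeta\sqrt n)$. Since $\zeta\nu\le1$, this proves (i). Part (ii) follows from (E1) and Lemma \ref{lem:select}(ii).

For (iii), use $\alpha\alpha^\top\preceq\|\alpha\|^2_{G^{-1}}G$. By (i) and Lemma \ref{lem:geo}(i), the ordinary selections of a local action of level $l\le j$ add at most $50\Lambda^2G_l$ to $V_i$. The stray selections of stage $l$ add at most $G_l$. Summing over $l\le j$ and adding the prior gives (iii).
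\end{proof}

\begin{lem}\label{lem:progress}
\begin{itemize}
\item[(i)] Assume $\mathsf H(j,t'_j)$, and let $x$ be a local anchor or test of level $j$. Put $R=\sqrt\Lambda$ if $x$ is revealing, and $R=1$ otherwise. By time $t'_j$, $x$ has been selected in at least $(R^2-o(1))/(\zeta\nu)^2$ ordinary rounds of stage $j$. Moreover, $V_i(t'_j)\succeq G_j/25$ for $i\notin I_j$.
\item[(ii)] Assume $\mathsf H(j,t_j)$. Then $V_i(t_j)\succeq G_j/25$ for all $i$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Step 1: wins are few in the first phase.} By Lemma \ref{lem:select}, an ordinary win in this phase uses a local action of level $j-1$, or a local anchor or test of level $j$. Lemma \ref{lem:count}(i), the bound $n'_{j-1}\le n_j$, and (E1) show that each block wins at most $\Lambda^3n_j$ times. By (E4),
\begin{equation}\label{eq:few}
\sum_t\pi^i_t\le3\Lambda^3n_j,\qquad\sum_t\pi_t\le3k\Lambda^3n_j\le t'_j/100,
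\end{equation}
where $\pi_t=\sum_i\pi_t^i$.

\emph{Step 2: each direction is measured.} I claim that, at time $t'_j$,
\begin{equation}\label{eq:sd}
\|a\|_{V_i^{-1}}\le\nu/R .
\end{equation}
Suppose not. Since $V_i$ increases, \eqref{eq:sd} then fails throughout the phase. Note that $\vartheta=\zeta\mu_j/2$. Given a central $\tilde g$, we therefore have $x(\tilde\theta)\ge\vartheta$ whenever a certain standard normal variable exceeds
\[
\rho_i+R\big(1+o(1)+\mu_j/(2\nu)\big).
\]
If $R=1$, this is at most $\rho_i+2$. If $R=\sqrt\Lambda$, it is at most $\sqrt{2\Lambda}$, because then $\rho_i\le0.33\sqrt\Lambda$. In both cases the probability is at least $\bar\pi=1/(kK^{22})$.

Block $i$ wins if, in addition, all actions of the other blocks have value below $\vartheta$. The blocks are independent given $\tilde g$. If $\tilde g$ is central and another block reaches $\vartheta$, then some block wins. Hence
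\begin{equation}\label{eq:win}
\pi^i_t\ge\bar\pi\,(1-\pi_t-e^{-k}).
\end{equation}
Summing over the phase gives $\sum_t\pi_t^i\ge\bar\pi t'_j/2=Kn_j/2$. This contradicts \eqref{eq:few}.

\emph{Step 3: the precision comes from $x$ itself.} Let $a'$ be the direction of the other action in the local anchor--test pair. Choose $u\in\mathbb R^2$ with $a\cdot u=\nu$ and $a'\cdot u=0$. The slopes of $a$ and $a'$ differ by $\beta_j$, so $\|u\|^2_{G_j}\le5\nu^2/\mu_j^2\le6K^2$. By \eqref{eq:sd}, $\|u\|^2_{V_i(t'_j)}\ge R^2$. The other contributions to this quantity are as follows.
\begin{itemize}
\item Observations before stage $j$ and local actions of level $j-1$ give at most $C\Lambda^3\|u\|^2_{G_{j-1}}\le C\Lambda^3K^{-4}$.
\item Stray selections give at most $12K^{-18}$.
\item The local confirm action gives at most $30K^2t'_j/n'_j=30/K$.
\item The action with direction $a'$ gives $0$.
\end{itemize}
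So the ordinary selections of $x$ contribute at least $R^2-o(1)$, and each contributes $\zeta^2\nu^2$.

For $i\notin I_j$, both the anchor and the test are silent, so both have $\|a\|_{V_i^{-1}}\le2\mu_j$. Their slopes differ by $\beta_j$, and the anchor has $|\gamma|\le2r_j$. Hence
\[
\|(0,\beta_j)\|_{V_i^{-1}}\le4\mu_j,\qquad\|(1,0)\|_{V_i^{-1}}\le3\mu_j .
\]
These bounds give $V_i^{-1}\preceq25G_j^{-1}$, which completes (i).

\emph{Step 4: the second phase.} For $i\notin I_j$, Lemma \ref{lem:select}(iv) now excludes the local confirm action in ordinary rounds. As in Step 1, $\sum_t\pi^i_t$ is at most $3\Lambda^3n_j$ for $i\notin I_j$, and at most $3\Lambda^3n'_j$ for $i\in I_j$. Thus $\sum_t\pi_t\le t_j/100$.

Fix $i\in I_j$, and suppose its local confirm action has $\|a\|_{V_i^{-1}}>\nu$ at time $t_j$. Since $\rho_i^2=41\ln K$, the argument of Step 2 gives \eqref{eq:win} with $\bar\pi=K^{-22}$. Then $\sum_t\pi^i_t\ge Kn'_j/2$, a contradiction. So the confirm action and the anchor both have $\|a\|_{V_i^{-1}}\le2\mu_j$. Their slopes differ by at least $\beta_j$, and we conclude as in Step 3.
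\end{proof}

\begin{lem}\label{lem:tally}
Under $\mathsf H(j,t)$, the increments from $t_{j-1}$ to $t$ satisfy
\begin{gather*}
\Delta A_{bb}\le q(X^2+3),\qquad\Delta A_{cc}\le k\Lambda^3,\qquad|\Delta A_{bc}|\le1,\\
|\Delta Y_b|\le\Lambda^{2/3},\qquad|\Delta Y_c|\le k^{2/3}.
\end{gather*}
Each block contributes at most $C\Lambda^2$ to $\Delta A_{cc}$. If $t=t_j$, then also $\Delta A_{bb}\ge90\Lambda$ and $\Delta A_{cc}\ge k/2$.
\end{lem}
\begin{proof}
The upper bounds on $\Delta A_{cc}$ follow from Lemma \ref{lem:count}. For $\Delta A_{bb}$ and $\Delta A_{bc}$, go through the possible selections.
\begin{itemize}
\item Stray selections contribute $o(1)$.
\item Silent actions of levels $j-1$ and $j$ contribute at most $C\Lambda^2/K$ in total, by Lemmas \ref{lem:geo}(ii) and \ref{lem:count}(i).
\item Revealing actions of level $j-1$ are not selected in ordinary rounds, by (R1) and Lemma \ref{lem:select}(iv).
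\item Revealing confirm actions of level $j$ are selected in ordinary rounds only during the first phase, by Lemmas \ref{lem:progress}(i) and \ref{lem:select}(iv). They contribute at most $2K^2t'_j/n'_j=2/K$ in total.
\item Each of the $q$ revealing tests of level $j$ has $\sum\zeta^2\nu^2\le X^2+2$ over its ordinary rounds, by (E1). It contributes at most $X^2+2$ to $\Delta A_{bb}$, and $o(1)$ to $\Delta A_{bc}$ because $\mu_j/\nu\le2/K$.
\end{itemize}
The bounds on $\Delta Y$ now follow from (E3). The lower bounds follow from Lemma \ref{lem:progress}(i), applied to the $q=100$ revealing tests and to the $k$ local anchors.
\end{proof}

\begin{lem}\label{lem:regular}
On $\cE_0\cap\dots\cap\cE_j$, every history $h_t$ with $t_{j-1}\le t\le t_j$ is $j$-regular.
\end{lem}
\begin{proof}
By induction on $j$ and $t$, we may assume $\mathsf H(j,t)$. Property (R1) follows from Lemma \ref{lem:count}(iii) and from Lemma \ref{lem:progress}(ii) at stage $j-1$, or from the prior if $j=1$. Consequently, for $0\le l\le j-2$,
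\begin{equation}\label{eq:dilute}
V_i(t_l)\preceq25\Lambda^3K^{-6(j-1-l)}V_i(t).
\end{equation}

\emph{Property (R2).} Let $s=t_{\max(j-2,0)}$. Then $\|Z_i(s)\|_{V_i(t)^{-1}}\le1$. For $j\le2$ this is the bound on the prior. For $j\ge3$ it follows from \eqref{eq:dilute} and (R2) at time $s$.

The ratio $\det V_i(t)/\det V_i(s)$ is at most $(25\Lambda^3)^2K^{36}$. By (E2), $M_{j,i}\le kK^2$ for all $i$, and $M_{j,i}\le qK^2$ for $i\in I_j$. Therefore
\[
\|Z_i(t)-Z_i(s)\|^2_{V_i(t)^{-1}}\le\rho_i^2-\ln K+C\ln\Lambda .
\]

Next, split each column of $H_i$ by stages, treating the prior as stage $0$. If a group of observations contributes at most $\eta V_i$ to $V_i$, then by Cauchy--Schwarz
\[
\Big\|\sum\alpha\xi_b\Big\|_{V_i^{-1}}\le\Big(\eta\sum\xi_b^2\Big)^{1/2},
\]
and likewise for $\xi_c$. Use $\eta=1$ for the last two stages and \eqref{eq:dilute} for the others. By Lemma \ref{lem:tally}, the two columns of $H_i$ have $V_i^{-1}$-norms at most $C\sqrt\Lambda$ and $C\Lambda$. So \eqref{eq:block} gives
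\[
\|\hat U_i(g)\|_{V_i}\le\big(\rho_i^2-\ln K+C\ln\Lambda\big)^{1/2}+1+C\sqrt\Lambda\,|b-1|+C\Lambda\,|c-1| .
\]
For $g\in Q$ this is at most $\Lambda^2$. For central $g$, the last three terms are $O(\Lambda^{1/4})$. They change the square of the right side by $O(\Lambda^{3/4})=o(\ln K)$. This proves (R2).

\emph{Property (R3).} By the bounds just obtained, the sums subtracted in \eqref{eq:global} have entries $O(k\Lambda^2)$. Together with $\cE_0$ and Lemma \ref{lem:tally}, this gives
\begin{gather*}
B_{bb}\ge\tfrac15k^{10}+90\Lambda(j-1),\qquad B_{cc}\ge\tfrac15k^{10}+\tfrac12k(j-1),\qquad|B_{bc}|\le k^2+j,\\
|Y'_b|\le k^2+j\Lambda^{2/3},\qquad|Y'_c|\le k^2+jk^{2/3}.
\end{gather*}
Hence
\[
\frac{|B_{bc}|}{B_{bb}}\le\frac1\Lambda,\qquad\frac{|B_{bc}|}{B_{cc}}\le\frac3k,\qquad\frac{|Y'_b|}{B_{bb}}\le\Lambda^{-1/3},\qquad\frac{|Y'_c|}{B_{cc}}\le2k^{-1/3}.
\]
Inverting the $2\times2$ matrix $B$ shows that the posterior means of $b$ and $c$ are within $\frac12\Lambda^{-1/4}$ and $1/(2K)$ of $1$, respectively. The posterior variances are at most $2/B_{bb}$ and $2/B_{cc}$.

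The Gaussian tail bound shows that $g$ is non-central with probability at most $4\exp(-k^{10}/(80K^2))\le e^{-k}$. It also shows that $g\notin Q$ with probability at most
\[
4\exp\big(-0.06\min(B_{bb},B_{cc})\big)\le\exp(-k^9-5\Lambda j)\le t_j^{-2}.\qedhere
\]
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Proposition \ref{prop:persist}}

Let $E_\sigma=\cE_0\cap\dots\cap\cE_J$, with the events defined for $\sigma$. Part (ii) follows from Lemma \ref{lem:good} and the fact that $\PP_\sigma(\cE_0)$ is a positive constant.

On $E_\sigma$, the first $t_0$ rounds select $x^b$ or $x^c$. By Lemma \ref{lem:regular} and (E1), all later rounds up to $t_J$ have $\tilde g\in Q$. Lemma \ref{lem:select} then gives (i).

For (iii), note that $x_t(\theta^\sigma-\theta^*)$ is the coefficient $\xi_b$ of round $t$. Thus
\[
\ln L_\sigma=\sum_{t\le t_J}\big(\xi_{b,t}\,\varepsilon_t+\tfrac12\xi_{b,t}^2\big).
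\]
The first $t_0$ rounds contribute at most $k^{10}/8+1$. Since $m\ge400$, we have $X^2\le2\Lambda(1+40/\sqrt m)$. By Lemma \ref{lem:tally}, each stage contributes at most
\[
\Lambda^{2/3}+\tfrac12q(X^2+3)\le q\Lambda(1+41/\sqrt m).
\]

It remains to prove disjointness. Consider the posterior mean of $w_i$ at time $t_J$, conditional on $g=\one$. It is a function of the history alone, and it equals $p_i+\hat U_{i2}(\one)$. On $E_\sigma$, (R2) and Lemma \ref{lem:progress}(ii) give
\[
|\hat U_{i2}(\one)|\le5\Lambda\mu_J/\beta_J<r_J/2 .
\]
Two distinct elements of $\Sigma_J$ have values of $p_i$ at least $r_J$ apart for some $i$. Hence no history lies in two of the events. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

Choose an integer $m\ge(2100/\delta)^2$, and then $K$ large. Part (i) was verified in Section \ref{sec:construction}.

Given $T$, let $J\ge1$ be the least integer with $t_J\ge T$. Then $k^{2(J-1)}\le T$. Given the history, the draws $\tilde\theta_t$ have the same law under $\PP^*$ and $\PP_\sigma$. So $L_\sigma$ is the density of $\PP_\sigma$ with respect to $\PP^*$ on the first $t_J$ rounds. By Proposition \ref{prop:persist} and $|\Sigma_J|\ge(k/q)^{qJ}$,
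\begin{align*}
\PP^*(x_t\ne x^*\text{ for all }t\le T)
&\ge\sum_{\sigma\in\Sigma_J}\EE_\sigma\big[L_\sigma^{-1};E_\sigma\big]\\
&\ge\kappa_0^2\,2^{-J}(k/q)^{qJ}\,k^{-qJ(1+41/\sqrt m)}\\
&\ge\kappa_0^2\,k^{-4200J/\sqrt m}\ \ge\ \kappa_0^2\,k^{-2\delta}\,T^{-\delta}.
\end{align*}
The third inequality holds once $K$ is so large that $2q^q\le k^{100/\sqrt m}$. This proves (ii) with $\kappa=\kappa_0^2k^{-2\delta}$. On this event every round has regret at least $1/8$, which gives the bound on $R_T$. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor:ext}}

For (i), the maximizer over the convex hull is almost surely unique and belongs to $\cA$, so the process is unchanged. For (ii), pad the actions and $\theta^*$ with zeros. The added coordinates affect neither the outcomes nor the choices.

For (iii), take $J$ as in the preceding proof and delete all actions of level above $J$. This cannot decrease the probability of $\cE_0$. The analysis of stages $1,\dots,J$ never requires a deleted action to be available, so it applies unchanged. The remaining set has at most $4+3k2^J\le4+6kT^{(\ln2)/(2\Lambda)}=O(T^\delta)$ elements. \hfill$\Box$

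\end{document}
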